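\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=1pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\newcommand{\Detect}{\textnormal{\textsc{Detect}}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Breaking the Square-Root Barrier for\\ Distributed Even Cycle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drucker, Kuhn, and Oshman (PODC 2014) proved that detecting a $4$-cycle in the $\CONGEST$ model takes $\tilde\Theta(\sqrt n)$ rounds, and Korhonen and Rybicki (OPODIS 2017) extended the lower bound to every even cycle. No stronger lower bound has been found for any even cycle, and for the $6$-cycle there are formal obstacles to finding one. In this work, we show that all even cycles of length at least $10$, except possibly the $12$-cycle, are \emph{polynomially harder} to detect than the $4$-cycle.

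For $10$-cycles, a short algebraic construction gives a lower bound of $\Omega(n^{0.52}/\log n)$ rounds. For $2k$-cycles with $k\ge7$, we prove a lower bound of $n^{1/2+1/(4k+O(1))}$ rounds. Both bounds are unconditional and hold for randomized algorithms in networks of constant diameter. The gain of $\Theta(1/k)$ in the exponent has the largest order that a two-party reduction can give. Our instances also improve the $\tilde\Omega(n^{1/4})$ lower bound for quantum algorithms.
\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether a network contains a fixed small subgraph takes $O(1)$ rounds if messages can be arbitrarily long, so the complexity of this task measures the cost of limited bandwidth alone. Cliques are comparatively well studied. Chang, Chen, Chen, Mishra, and Yang~\cite{CCCMY}, whose work on dynamic networks is our starting point, single out other target subgraphs and the detection problem as directions where understanding is lacking. They note that non-cliques are poorly understood even in static networks. We address this more basic, static question for even cycles.

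Odd cycles of length at least five take $\tilde\Theta(n)$ rounds, and the $4$-cycle takes $\tilde\Theta(\sqrt n)$ rounds~\cite{DKO,KR}. For $C_{2k}$ with $k\ge3$, a sequence of papers~\cite{FGKO,EFFKO,CFGLLO,FLMT,FLMT2} lowered the upper bound to $O(n^{1-1/k})$, while the lower bound stayed at $\Omega(\sqrt n/\log n)$~\cite{KR}. For $C_6$, a polynomial improvement of the lower bound cannot come from a partition-based two-party reduction~\cite{EFFKO}, and would imply new circuit lower bounds~\cite{CFGLLO}. It remained possible that every even cycle can be detected in $\tilde O(\sqrt n)$ rounds. We rule this out.

\subsection{Model}
In the $\CONGEST$ model, the network is a connected $n$-node graph whose nodes have distinct $O(\log n)$-bit identifiers. In each synchronous round, a node may send a separate $O(\log n)$-bit message to each neighbor. Local computation is free. We allow shared randomness, and nodes may know $n$ and the identifiers of their neighbors. In the quantum $\CONGEST$ model, messages consist of $O(\log n)$ qubits.

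\subsection{Problem}
An algorithm solves $\Detect(C_{2k})$, also called $C_{2k}$-freeness, if on every network the following holds with probability at least $2/3$: Some node outputs \textsc{Yes} if and only if the network contains a cycle of length exactly $2k$, not necessarily induced. Throughout, $k$ is a constant, and asymptotic notation may hide factors depending on $k$.

\subsection{Our Contributions}

\paragraph{Ten-cycles} Our first result separates $C_{10}$ from $C_4$.

\begin{theorem}\label{thm:ten}
$\Detect(C_{10})$ requires $\Omega(n^{13/25}/\log n)$ rounds in $\CONGEST$, even in networks of constant diameter.
\end{theorem}

\paragraph{Longer cycles} Our main result extends the separation to every even length from $14$ on.

\begin{theorem}\label{thm:main}
For every $k\ge7$, $\Detect(C_{2k})$ requires $\Omega\big(n^{\frac12+\frac1{4k+1500}}\big)$ rounds in $\CONGEST$, even in networks of constant diameter.
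\end{theorem}

The constant $1500$ is not optimized. Up to a constant factor, the gain in the exponent is the best that the method permits: No partition-based two-party reduction can prove more than $O(n^{1/2+1/(2k)})$ rounds (Observation~\ref{obs:limit}).

\paragraph{Quantum algorithms} The same instances improve the quantum lower bound of Fraigniaud, Luce, Magniez, and Todinca~\cite{FLMT}.

\begin{corollary}\label{cor:quantum}
In quantum $\CONGEST$, $\Detect(C_{10})$ requires $\tilde\Omega(n^{13/50})$ rounds, and $\Detect(C_{2k})$ requires $\tilde\Omega\big(n^{\frac14+\frac1{8k+3000}}\big)$ rounds for every $k\ge7$.
\end{corollary}

Table~\ref{tab} summarizes the results. They do not close the gap to the upper bounds, and they give no improvement for $C_6$, $C_8$, or $C_{12}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
Model & Target & Prior lower bound & This work & Upper bound\\ \hline
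Classical & $C_{10}$ & $n^{1/2}$ \cite{KR} & $n^{0.52}$ & $n^{4/5}$ \cite{CFGLLO}\\
Classical & $C_{2k}$, $k\ge7$ & $n^{1/2}$ \cite{KR} & $n^{1/2+1/(4k+1500)}$ & $n^{1-1/k}$ \cite{FLMT}\\ \hline
Quantum & $C_{10}$ & $n^{1/4}$ \cite{FLMT} & $n^{0.26}$ & $n^{2/5}$ \cite{FLMT}\\
Quantum & $C_{2k}$, $k\ge7$ & $n^{1/4}$ \cite{FLMT} & $n^{1/4+1/(8k+3000)}$ & $n^{1/2-1/(2k)}$ \cite{FLMT}\\ \hline
\end{tabular}
\caption{The round complexity of $\Detect(C_{2k})$, ignoring polylogarithmic factors.}\label{tab}
\end{table}

\subsection{Additional Related Work}
The circuit barrier at exponent $1/2$ is sometimes quoted for all $k\ge3$, for instance in~\cite{FLMT}, but the underlying theorem of~\cite{CFGLLO} concerns $C_6$. For general $k$, Eden, Fiat, Fischer, Kuhn, and Oshman~\cite{EFFKO} give a circuit barrier at exponent $1/2+\delta$ for some fixed $\delta\in(0,1/2)$, which is not claimed to be small. For triangle detection, the lower bound was recently raised from $\Omega(\log\log n)$~\cite{AS} to $\Omega(\log n/\log\log n)$~\cite{DW}. The survey~\cite{survey} covers other targets and models.

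Our proofs borrow several ideas. Reducing from set disjointness, with a matching between the two players, follows~\cite{DKO,KR}. Covering a dense graph by sparse pieces that are locally induced is in the spirit of Ruzsa--Szemer\'edi graphs~\cite{RS}. Our use of Hamming weight for this purpose is inspired by the distance-based constructions of Alon, Moitra, and Sudakov~\cite{AMS}. The gadget for $C_{10}$ is Wenger's graph~\cite{Wenger}, analyzed as in~\cite{Conlon}. The general construction uses voltage lifts~\cite{Gross} and the exposure argument of Broder and Shamir~\cite{BroderShamir}.

\subsection{Roadmap}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:reduction} reduces our lower bounds to a combinatorial construction, which Section~\ref{sec:ten} supplies for $C_{10}$ and Section~\ref{sec:long} for longer cycles. Section~\ref{sec:limit} bounds what two-party reductions can prove. Section~\ref{sec:open} lists open problems.

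\section{Preliminaries}\label{sec:prelim}

Paths have no repeated nodes and are traversed from a first node to a last node. An \emph{$\ell$-path} has $\ell$ edges. We write $[d]=\{1,\dots,d\}$, and $|\xi|$ for the Hamming weight of $\xi\in\Z_2^N$. We use the following known results.

\begin{itemize}
\item In the \emph{set disjointness} problem, Alice and Bob hold subsets of an $m$-element set and must decide whether these intersect. Public-coin protocols with error at most $1/3$ need $\Omega(m)$ bits~\cite{KS,Razborov}. Quantum protocols with $r$ rounds need $\tilde\Omega(m/r)$ qubits~\cite{BGKMT}.
\item An $n$-node graph without $C_{2k}$ has $O(n^{1+1/k})$ edges~\cite{BS}.
\item For $\rho\ge1/2$, the Chernoff bound gives $\Pr[\mathrm{Bin}(N,\rho)\le N/2]\le(4\rho(1-\rho))^{N/2}$.
\end{itemize}

\section{Technical Overview}\label{sec:overview}

\paragraph{Where $\sqrt n$ comes from} In a reduction from set disjointness, each of $m$ input bits controls a path between two endpoints of a cut with $c$ edges. The resulting bound is about $m/c$, which is at most $\sqrt m$. If every bit needs a private node, then $m\le n$ and we cannot pass $\sqrt n$. We therefore store the bits in the edges of a bipartite graph of polynomial degree $d$, called the \emph{layer}, so that $m\approx nd$. Each node of the layer is joined by a short path to a cut endpoint, which is named by the node's \emph{label}. If the edges of the layer join a $1/K$ fraction of all pairs of labels, then $m/c\approx\sqrt{nd/K}$. We need $d$ to be polynomially larger than $K$.

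\paragraph{Hiding $3$-paths} Paths can now zigzag inside the layer and create unwanted cycles. In particular, an edge and a $3$-path between the same two labels close a $2k$-cycle. There are $d^2$ times as many $3$-paths as edges, so a random labeling fails.

For $C_{10}$, we take a point--line incidence graph over $\F_{q^2}$. Its defining equation vanishes on edges but not on $3$-paths, and the \emph{norm} of this equation is an inner product in $\F_q^9$. Hence we can label many copies of the graph so that edges join orthogonal labels and $3$-paths do not. The degree is about $q^2$, while orthogonality costs only $K\approx q$. For longer cycles, we get $K=O(1)$ from random bit strings that look uniform individually, but whose triple sums are biased.

\paragraph{Lengths divisible by four} For even $k$, two $2$-paths between the same labels would also close a $2k$-cycle. Such pairs cannot be avoided, since $2$-paths outnumber pairs of labels. We make them harmless instead. The nodes with a given label are divided into \emph{classes}, and each class reaches its cut endpoint through one branch node. We arrange that $2$-paths between the same labels use the same branches, so their cycle has length $2k-4$. Longer paths must be prevented from taking this shortcut in pairs. We achieve both by splitting the nodes of one graph in many ways, such that two consecutive edges reveal how the node between them was split.

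\section{From Layers to Lower Bounds}\label{sec:reduction}

In this section and in Section~\ref{sec:long}, we assume that $k=5$ or $k\ge7$.

\subsection{Admissible Layers}

\begin{definition}[Layer]
A \emph{layer} over a finite set $X$ is a simple bipartite graph $\Lambda$, with a left and a right side, in which every node has a \emph{label} in $X$ and a \emph{class}. Two nodes are \emph{twins} if they have the same side, label, and class. Two paths are \emph{parallel} if their first nodes have the same side and label, and so do their last nodes.

A pair $(x,y)\in X^2$ is \emph{realized} by an edge whose left end has label $x$ and whose right end has label $y$. The layer has \emph{capacity} at least $m$ if, for some permutation $\iota$ of $X$, there are $m$ pairs $(x,y)$ such that both $(x,y)$ and $(\iota(y),\iota(x))$ are realized.
\end{definition}

\begin{definition}[Admissibility]
A layer is \emph{$k$-admissible} if it satisfies the following conditions.
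\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} It has no $2k$-cycle.
\item\label{A2} No $\ell$-path with $2\le\ell\le k+4$ has two ends with the same side and label.
\item\label{A3} No $1$-path is parallel to a $3$-path.
\item\label{A4} If $k$ is odd: No $2$-path with ends on the left is parallel to a $4$-path.
\item\label{A5} If $k$ is even: The first nodes of any two parallel $2$-paths are twins.
\item\label{A6} If $k$ is even: The first nodes of two distinct parallel paths of total length $6$ or $8$ are never twins.
\item\label{A7} If $k=8$: Let $\{v_1,w_1\}$ and $\{v_2,w_2\}$ be edges such that $w_1$ and $w_2$ are twins. If some $2$-path leads from a twin of $v_1$ to a twin of $v_2$, then $w_1=w_2$.
\end{enumerate}
\end{definition}

\paragraph{Attaching the roots} Let $p=\lfloor k/2\rfloor-1$. We obtain a graph $G(\Lambda)$ from $\Lambda$ by adding a \emph{left root} $a_x$ and a \emph{right root} $b_x$ for each $x\in X$. The root of a node of $\Lambda$ is the one with the same side and label. We connect nodes to their roots using paths with new inner nodes.
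\begin{itemize}
\item If $k$ is odd, we join each left node to its root by a $p$-path, and each right node to its root by a $(p+1)$-path.
\item If $k$ is even, then for each maximal set of twins we add a \emph{branch node} adjacent to their root. We join each of these twins to the branch node by a $(p-1)$-path.
\end{itemize}
The new edges form node-disjoint trees, one for each root.

\begin{lemma}\label{lem:free}
If $\Lambda$ is $k$-admissible, then $G(\Lambda)$ has no $2k$-cycle.
\end{lemma}
\begin{proof}
Suppose there is a $2k$-cycle. By \ref{A1}, it uses a tree edge. Each node of $\Lambda$ is incident to exactly one tree edge. Hence the cycle alternates between $j\ge1$ \emph{visits} and $j$ \emph{runs}, where a visit is a tree path between two distinct nodes of $\Lambda$, and a run is a path in $\Lambda$ with at least one edge.

If $j=1$, then the visit has length at least $2p$ for odd $k$ and at least $2p-2$ for even $k$. The run has length at most $k+4$, contradicting \ref{A2}. If $j=2$, we direct both runs from one visit to the other, which makes them parallel. We denote their lengths by $\ell_1$ and $\ell_2$, which have the same parity.

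\paragraph{Case 1: $k$ is odd} Here $2k=4p+6$ and $p\ge1$. A visit has length $2p$ on the left and $2p+2$ on the right. Let $j=2$.
\begin{itemize}
\item Two left visits force $\{\ell_1,\ell_2\}=\{2,4\}$, contradicting \ref{A4}.
\item A left and a right visit force $\{\ell_1,\ell_2\}=\{1,3\}$, contradicting \ref{A3}.
\item Two right visits force $\ell_1+\ell_2=2$, although both lengths are even and positive.
\end{itemize}
Now let $j\ge3$, and let $j'$ be the number of right visits. Every run of length one is next to a right visit, so the runs have total length at least $2j-2j'$. The cycle thus has length at least $j(2p+2)\ge6p+6>2k$.

\paragraph{Case 2: $k$ is even} Here $2k=4p+4$ and $p\ge3$. A visit between twins is \emph{short} and has length $2p-2$. Any other visit has length $2p$.

Let $j=2$. If neither visit is short, then $\ell_1+\ell_2=4$, contradicting \ref{A3} or \ref{A5}. Otherwise $\ell_1+\ell_2\in\{6,8\}$, and directing the runs away from a short visit contradicts \ref{A6}.

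Let $j=3$. The number of odd runs is even, so the runs have total length at least four. The cycle has length at least $6p-2\ge 2k$. Equality requires $k=8$, three short visits, and runs of lengths $1,1,2$, which \ref{A7} excludes. Finally, if $j\ge4$, the cycle has length at least $4(2p-1)>2k$.
\end{proof}

\subsection{Hard Instances}

\begin{lemma}\label{lem:reduction}
Let $\Lambda$ be a $k$-admissible layer over $X$ of capacity at least $m$, and let $n\ge C(|V(\Lambda)|+|X|)$ for a sufficiently large constant $C=C(k)$. In $n$-node networks of diameter $O(k)$, $\Detect(C_{2k})$ requires $\Omega(m/(|X|\log n))$ rounds in $\CONGEST$ and $\tilde\Omega(\sqrt{m/|X|})$ rounds in quantum $\CONGEST$.
\end{lemma}
\begin{proof}
Let $\iota$ and a set $U$ of $m$ pairs witness the capacity. Alice and Bob receive sets $U_A,U_B\subseteq U$.

\paragraph{Network} Each player takes a copy of $G(\Lambda)$, keeps all tree edges, and deletes the edges of $\Lambda$ with the following exceptions. Alice keeps one edge realizing $(x,y)$ for each $(x,y)\in U_A$. Bob keeps one edge realizing $(\iota(y),\iota(x))$ for each $(x,y)\in U_B$. Marking Bob's roots with primes, we add the \emph{matching edges} $\{a_x,b'_{\iota(x)}\}$ and $\{b_x,a'_{\iota(x)}\}$ for all $x\in X$.

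Each player also adds a \emph{hub}, joined to each of that player's roots by a new $k$-path. We make the two hubs adjacent, and attach pendant nodes to one hub until there are $n$ nodes. The diameter is $O(k)$, and the cut between the players has $2|X|+1$ edges.

\paragraph{Correctness} We claim that the network has a $2k$-cycle if and only if $U_A\cap U_B\ne\emptyset$. A cycle through a hub contains two of the new $k$-paths and at least one more edge, so it is too long. By Lemma~\ref{lem:free}, a $2k$-cycle must therefore use matching edges. Removing them cuts the cycle into an even number of paths, each joining two distinct roots in one copy of $G(\Lambda)$.

Such a path descends from one root to $\Lambda$, and finally ascends from $\Lambda$ to another root. In between it has at least one edge, and at least two if the roots are on the same side. This gives the following bounds.
\begin{itemize}
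\item A path from a left root to a right root has length at least $k-1$. Equality holds exactly when the middle part is a single edge, which then realizes the corresponding pair of labels.
\item A path between left roots has length at least $k-1$ for odd $k$, and at least $k$ for even $k$.
\item A path between right roots has length at least $k+1$ for odd $k$, and at least $k$ for even $k$.
\end{itemize}
Hence a cycle with four or more matching edges has length at least $4k$. Consider a cycle with two matching edges. If Alice's path joins roots on the same side, then Bob's path joins two roots on the opposite side, and the cycle has length at least $2k+2$. Otherwise, Alice's path joins some $a_x$ to some $b_y$, and Bob's path joins $a'_{\iota(y)}$ to $b'_{\iota(x)}$. A $2k$-cycle of this kind exists exactly when $(x,y)\in U_A\cap U_B$. The claim follows.

\paragraph{Communication} The players can simulate a $t$-round algorithm and exchange its outcome using $O(t)$ rounds and $O(t|X|\log n)$ bits or qubits. The lower bounds for set disjointness give $t|X|\log n=\Omega(m)$ in the classical case and $t|X|\log n=\tilde\Omega(m/t)$ in the quantum case.
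\end{proof}

\section{A Lower Bound for Ten-Cycles}\label{sec:ten}

In this section, we prove Theorem~\ref{thm:ten}. Let $q$ be a large power of two, and let $Q=q^2$. Classes play no role here, since $k=5$ is odd.

\subsection{The Gadget}

The left nodes of the gadget $J$ are the points $u=(u_0,\dots,u_4)\in\F_Q^5$. The right nodes are the tuples $\lambda=(\theta,\mu_1,\dots,\mu_4)\in\F_Q^5$ with $\theta\ne0$. We view $\lambda$ as the line
\[
\{u : u_i=\theta^iu_0+\mu_i \text{ for } i=1,\dots,4\},
\]
which has direction $v_\theta=(1,\theta,\dots,\theta^4)$, and join it to its points. Distinct lines through a common point have distinct values of $\theta$.

\begin{lemma}[\cite{Wenger,Conlon}]\label{lem:wenger}
The graph $J$ has no $10$-cycle.
\end{lemma}
\begin{proof}
A $10$-cycle gives $\sum_{i=1}^5t_iv_{\theta_i}=0$, where all $t_i$ are nonzero and cyclically consecutive $\theta_i$ are distinct. Up to five distinct vectors $v_\theta$ are linearly independent, so each value among the $\theta_i$ occurs at least twice. Thus there are at most two values, and they cannot alternate around a cycle of length five.
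\end{proof}

For a nonzero vector $v\in\F_q^9$, let $[v]$ be its class in the projective space $\mathbb P=\mathbb P^8(\F_q)$.

\begin{lemma}\label{lem:norm}
There are nonzero vectors $\phi(u),\psi(\lambda)\in\F_q^9$ with the following properties.
\begin{enumerate}
\item $[\phi(u)]$ determines $(u_0,u_1)$, and $[\psi(\lambda)]$ determines $(\theta,\mu_1)$.
\item $\phi(u)\cdot\psi(\lambda)=0$ if $u$ and $\lambda$ are adjacent in $J$.
\item $\phi(u)\cdot\psi(\lambda)\ne0$ if $u$ and $\lambda$ are the ends of a $3$-path in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(u,\lambda)=u_1-\theta u_0-\mu_1$, which vanishes on edges. On a $3$-path $(u,\lambda',u',\lambda)$, we have $u=u'+tv_{\theta'}$ with $t\ne0$ and $\theta'\ne\theta$, so $f(u,\lambda)=t(\theta'-\theta)\ne0$.

Write $f=y\cdot z$ with $y=(u_1,u_0,1)$ and $z=(1,-\theta,-\mu_1)$. The matrices $Y=(y_iy_j^q)_{i,j}$ and $Z=(z_iz_j^q)_{i,j}$ are Hermitian, and
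\[
\langle Y,Z\rangle:=\sum_{i,j}Y_{ij}Z_{ij}=f^{q+1}.
\]
The Hermitian $3\times3$ matrices form a $9$-dimensional space over $\F_q$, on which this pairing takes values in $\F_q$. Fix a basis $B_1,\dots,B_9$ of this space. Let $\phi(u)$ be the coordinate vector of $Y$, and let $\psi(\lambda)=(\langle B_i,Z\rangle)_{i\in[9]}$. Then $\phi(u)\cdot\psi(\lambda)=f^{q+1}$, which proves the last two properties.

The $B_i$ span all $3\times3$ matrices over $\F_Q$, so $\psi(\lambda)$ determines $Z$. As $Y_{33}=Z_{11}=1$, the classes $[\phi(u)]$ and $[\psi(\lambda)]$ determine $Y$ and $Z$. The third column of $Y$ is $y$, and the first column of $Z$ is $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ten}}

Let $X=\mathbb P\times\F_Q^3$, so $|X|=\Theta(q^{14})$. The layer $\Lambda$ is a disjoint union of copies of $J$. For each copy, we independently choose uniformly random $g\in\mathrm{GL}_9(\F_q)$ and $w\in\F_Q^3$, and assign the labels
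\[
u\mapsto\big([g\,\phi(u)],\ (u_2,u_3,u_4)\big),\qquad
\lambda\mapsto\big([g^{-\top}\psi(\lambda)],\ (\mu_2,\mu_3,\mu_4)+w\big).
\]

\paragraph{Admissibility} The layer is $5$-admissible for every outcome. Lemma~\ref{lem:wenger} gives \ref{A1}. By Lemma~\ref{lem:norm}, the nodes on one side of one copy have distinct labels, which gives \ref{A2}. The first components of two labels are orthogonal if they are joined by an edge, and not orthogonal if they are joined by a $3$-path. This gives \ref{A3}.

For \ref{A4}, let $\hat v_\theta=(1,\theta,\theta^2)$ and recall that $\theta\ne0$. Along a $2$-path between points, the second component of the label changes by a multiple of one vector $\hat v_\theta$. Along a $4$-path between points, it changes by a combination of two distinct vectors $\hat v_{\theta_1},\hat v_{\theta_2}$ with nonzero coefficients. These changes differ, because up to three distinct vectors $\hat v_\theta$ are linearly independent.

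\paragraph{Capacity} There are $\Phi=\Theta(q^{15})$ orthogonal pairs in $\mathbb P^2$, by which we mean $\mathbb P\times\mathbb P$. The maps $([v],[v'])\mapsto([gv],[g^{-\top}v'])$ act transitively on them. Let $S\subseteq X^2$ consist of the pairs with orthogonal first components. It is symmetric and has size $\Phi Q^6=\Theta(q^{27})$.

Fix $(x,y)\in S$ and one copy of $J$. There are $Q^2(Q-1)$ edges $\{u,\lambda\}$ for which $(u_2,u_3,u_4)$ is the second component of $x$. Each realizes $(x,y)$ with probability $1/(\Phi Q^3)$. These events are disjoint, since labels on each side of the copy are distinct. So the copy realizes $(x,y)$ with probability at least $1/(2\Phi)$.

We take $4\Phi$ copies. Each pair of $S$ is then missed with probability at most $e^{-2}<1/4$, so some outcome realizes at least $3/4$ of $S$. For at least half of the pairs $(x,y)\in S$, this outcome realizes both $(x,y)$ and $(y,x)$. Taking $\iota$ to be the identity, the capacity is $\Omega(q^{27})$.

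\paragraph{Round complexity} The layer has $O(\Phi Q^5)=O(q^{25})$ nodes. For every large $n$, we can thus apply Lemma~\ref{lem:reduction} with $q=\Theta(n^{1/25})$. It gives a lower bound of $\Omega(q^{13}/\log n)=\Omega(n^{13/25}/\log n)$ rounds. \qed

\section{Lower Bounds for Longer Cycles}\label{sec:long}

In this section, we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:quantum} from the following lemma.

\begin{lemma}\label{lem:layer}
For every sufficiently large integer $d$, there is a $k$-admissible layer over a set $X$ of size $\Theta(d^{k+364})$ that has $O(|X|^2/d)$ nodes and capacity $\Omega(|X|^2)$.
\end{lemma}

\subsection{Construction}

\paragraph{Parameters} Let $L=d^{k+4}$ and $N=\lceil44\log_2d\rceil$. Choose primes $h\in[d^{49},2d^{49}]$ and $M\in[d^{k+320},2d^{k+320}]$. The labels form the group
\[
X=\Z_2^N\times\Z_M,\qquad |X|=\Theta(d^{k+364}).
\]
Set $E_0=dh^3L=\Theta(d^{k+152})$ and $R=\lfloor|X|/(10E_0)\rfloor$.

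\paragraph{The base graph} A \emph{color} is an element of $[d]\times\Z_h$. The bipartite multigraph $F$ has $L$ nodes on each side, and contains one independent uniformly random perfect matching of each color. We name an edge of $F$ by its color and its left end.

\paragraph{Splitting the nodes} A \emph{line of slope $\alpha\in\Z_h$} is a set of colors $\{(t,\alpha t+z):t\in[d]\}$ with $z\in\Z_h$. The $h$ lines of each slope partition the colors. Since $h>d$ is prime, two distinct colors lie on at most one common line.

To \emph{split a node with slope $\alpha$} is to replace it by $h$ nodes, one for each line of slope $\alpha$. Each new node receives the $d$ edges whose colors lie on its line. Let $F_{\alpha,\beta}$ result from $F$ by splitting all right nodes with slope $\alpha$ and all left nodes with slope $\beta$.

The $d$-regular multigraph $H$ is the disjoint union of \emph{pieces} $H_{r,\alpha,\beta}$, for $r\in[R]$ and $\alpha,\beta\in\Z_h$, where $H_{r,\alpha,\beta}$ is a copy of $F_{\alpha,\beta}$. The pieces with the same $r$ form a \emph{block}, which has $E_0$ edges. In $H_{r,\alpha,\beta}$, left nodes have class $(r,\alpha)$ and right nodes have class $(r,\beta)$. Thus a class records the block and the slope used on the \emph{opposite} side.

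\paragraph{Voltages} For each block $r$ independently, we \emph{freeze} each coordinate in $[N]$ independently with probability $1/3$. For each edge $\sigma$ of $F$, we then sample $\xi_r(\sigma)\in\Z_2^N$. Its frozen coordinates are $1$, and each other coordinate is independently $1$ with probability $1/4$. We also sample independent uniform elements $\chi_r(\sigma)$ and $\omega_{r,\alpha,\beta}$ of $\Z_M$. The copy $e$ of $\sigma$ in $H_{r,\alpha,\beta}$ has \emph{voltage}
\[
s(e)=\big(\xi_r(\sigma),\ \chi_r(\sigma)+\omega_{r,\alpha,\beta}\big)\in X.
\]

\paragraph{Walks} A \emph{walk} means a walk in $H$ that has at least one edge and never uses the same edge in two consecutive steps. Its \emph{image} is the corresponding walk in $F$, which has the same property. We use the following terms for a walk $W$.
\begin{itemize}
\item $W$ is \emph{simple} if its image is a path.
\item A \emph{collision} is a step in which the image uses a new edge and arrives at a previously visited node. The first return to a visited node is a collision, so a walk without collisions is simple.
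\item The voltage $s(W)$ is the sum of $\pm s(e)$ over the steps, with sign $+$ exactly for steps from left to right.
\item The \emph{form} of $W$ is the second component of $s(W)$, regarded as a linear form over $\Z_M$ in the variables $\chi_r(\sigma)$ and $\omega_{r,\alpha,\beta}$.
\end{itemize}

\begin{observation}\label{obs:form}
The form of a simple walk is nonzero and determines its image, including the direction. The image of any walk determines the slope used at each inner node of the walk.
\end{observation}
\begin{proof}
For a simple walk in block $r$, the coefficients of the variables $\chi_r(\sigma)$ are $0$ or $\pm1$. As $M$ is odd, they specify the edges of the path and their directions. The two edges at an inner node have distinct colors on a common line, and this line is unique.
\end{proof}

\subsection{Removing Bad Edges}

An edge $e$ of $H$ \emph{starts} a walk if it is the first edge of that walk, in either direction. We call $e$ \emph{bad} if one of the following events occurs, and \emph{good} otherwise.

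\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} $e$ starts a walk of length at most $k+4$ that is not simple.
\item\label{B2} $e$ starts a walk of length $2k$ with at least two collisions.
\item\label{B3} $e$ starts a walk with nonzero form and zero voltage, which either has length at most $k+4$, or has length $2k$ and a collision.
\item\label{B4} The first component of $s(e)$ has weight greater than $N/2$, or $e$ starts a simple walk $W$ of length $3$ for which the first component of $s(W)$ has weight at most $N/2$.
\item\label{B5} Another edge has the same voltage as $e$.
\item\label{B6} $e$ starts a simple walk of length $2$ or $4$ that has the same voltage as some walk of length $2$ in another block.
\item\label{B7} $e$ starts a walk of length at most $7$, and some walk of length at most $7$ in the same block has the same voltage but a different form.
\item\label{B8} $k=8$, and the block of $e$ contains walks $W_1,W_2,W$ of lengths $1,1,2$, where $e$ starts $W_1$, such that $s(W_1)+s(W_2)=s(W)$ but the corresponding identity between their forms fails.
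\end{enumerate}

\begin{lemma}\label{lem:bad}
For large $d$, each edge of $H$ is bad with probability at most $2/3$.
\end{lemma}
\begin{proof}
The edge $e$ starts at most $2d^{\ell-1}$ walks of length $\ell$. Each is specified by a direction and a sequence of colors, and the set of possible sequences does not depend on the random matchings.

\paragraph{Collisions} Fix such a sequence of length at most $2k$, and reveal the matchings along the walk. When a new edge is used, its other end is uniform among at least $L-2k$ nodes, of which at most $2k$ have been visited. Hence each step is a collision with conditional probability $O(1/L)$. The probabilities of \ref{B1} and \ref{B2} are therefore $O(d^{k+3}/L)$ and $O(d^{2k-1}/L^2)$, which are both $o(1)$.

\paragraph{Coincidences within a block} Once $F$ is fixed, any nonzero form takes a uniformly random value in $\Z_M$. Thus \ref{B3} has probability $O((d^{k+3}+d^{2k-1}/L)/M)=o(1)$. A block has $O(E_0d^{\ell-1})$ walks of length $\ell$, so \ref{B7} has probability $O(E_0d^{12}/M)=o(1)$. For $k=8$, the probability of \ref{B8} is $O(E_0^2d/M)=O(d^{321}/d^{328})$.

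\paragraph{Weights} Each coordinate of $\xi_r(\sigma)$ is $1$ with probability $\frac13+\frac23\cdot\frac14=\frac12$. The coordinates are independent, so $\xi_r(\sigma)$ is uniform and has weight greater than $N/2$ with probability at most $1/2$.

For the sum of the vectors of three distinct edges, the coordinates are again independent. Each is $1$ with probability $\frac13+\frac23\cdot\frac7{16}=\frac58$. By the Chernoff bound, the sum has weight at most $N/2$ with probability at most $(15/16)^{N/2}\le d^{-2.04}$. Since $e$ starts at most $2d^2$ walks of length $3$, the probability of \ref{B4} is at most $1/2+o(1)$.

\paragraph{Equal edge voltages} Another edge in the same block has voltage $s(e)$ with probability at most $1/M$. For an edge in a different block, the two voltages are independent and uniform in $X$. So \ref{B5} has probability at most $E_0/M+RE_0/|X|\le1/10+o(1)$.

\paragraph{Coincidences between blocks} For a walk of length $2$, the offset $\omega_{r,\alpha,\beta}$ cancels. Its form is $\chi_r(\sigma)-\chi_r(\sigma')$ for two edges that meet in $F$. All these walks in $H$ together have at most
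\[
R\cdot2L(dh)^2=\frac{2dRE_0}{h}\le\frac{d|X|}{h}
\]
distinct forms. The form of a simple walk differs from every form in another block. Hence \ref{B6} has probability
\[
O\Big(d^3\cdot\frac{d|X|}{hM}\Big)=O\Big(\frac{d^42^N}{h}\Big)=O(1/d).
\]

Altogether, $e$ is bad with probability at most $1/2+1/10+o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:layer}}

By Lemma~\ref{lem:bad}, we can fix an outcome with at least $RE_0/3=\Omega(|X|)$ good edges. The layer $\Lambda$ has node set $V(H)\times X$. The node $(v,x)$ has label $x$, and has the side and class of $v$. For each good edge $e$ with left end $v$ and right end $w$, and each $x\in X$, we join $(v,x)$ to $(w,x+s(e))$.

\paragraph{Size and capacity} By \ref{B5}, good edges have distinct voltages, so $\Lambda$ is a simple graph. It has $(2RE_0/d)|X|=O(|X|^2/d)$ nodes and realizes $\Omega(|X|^2)$ distinct pairs $(x,x+s(e))$. With each such pair, it also realizes $(-x-s(e),-x)$. Taking $\iota(x)=-x$, the capacity is $\Omega(|X|^2)$.

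\paragraph{Admissibility} Every path or cycle of $\Lambda$ projects to a walk of good edges. The voltage of this walk is the last label minus the first label, so parallel paths project to walks of equal voltage. By \ref{B1}, paths of length at most $k+4$ project to simple walks. We check the conditions in turn.

\begin{description}
\item[\ref{A1}] A $2k$-cycle projects to a closed walk of voltage zero whose first and last edges differ. This walk has a collision, and by \ref{B2} it has exactly one. Its image therefore covers a connected subgraph of $F$ with equally many nodes and edges. Every node of this subgraph has degree at least two, so the subgraph is a cycle. The image goes around it $j$ times in one direction, where $1\le j\le k<M$. The form then has a coefficient $\pm j\ne0$, contradicting \ref{B3}.

\item[\ref{A2}] Such a path projects to a simple walk of voltage zero. Its form is nonzero by Observation~\ref{obs:form}, contradicting \ref{B3}.

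\item[\ref{A3}] By \ref{B4}, the first component of the voltage has weight at most $N/2$ for a $1$-path and greater than $N/2$ for a $3$-path.

\item[\ref{A4} and \ref{A5}] Suppose a $2$-path is parallel to a path of length $2$ or $4$. Their walks lie in the same block by \ref{B6}, so they have the same form by \ref{B7}. By Observation~\ref{obs:form}, they have the same image. This excludes length $4$. For length $2$, it shows that the middle nodes were split with the same slope. The first nodes thus have the same class and are twins.

\item[\ref{A6}] Suppose two parallel paths have total length $6$ or $8$ and start at twins. Their walks lie in the same block and have length at most $7$. By \ref{B7} and Observation~\ref{obs:form}, they have the same image. This image has length at least $3$, so it has inner nodes on both sides and determines both $\alpha$ and $\beta$. The two walks are therefore equal. As the paths start with the same label, they are equal as well.

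\item[\ref{A7}] Let $W_1$ and $W_2$ be the projections of the $1$-paths $(v_1,w_1)$ and $(w_2,v_2)$, and let $W$ be the projection of the given $2$-path. By the assumptions on twins, all three lie in one block and $s(W_1)+s(W_2)=s(W)$. By \ref{B8}, the same identity holds for their forms.

The form of $W$ contains no offset, so the offsets of $W_1$ and $W_2$ cancel, and these two walks lie in the same piece. Comparing the variables $\chi_r(\sigma)$ shows that the images of $W_1$ and $W_2$ are the first and second edges of the image of $W$.

The first nodes of $W_1$ and $W$ have the same class. Hence their pieces use the same slope on the side of $w_1$. The two edges meet on that side in the piece of $W$, so they also meet there in the piece of $W_1$ and $W_2$. Thus $w_1$ and $w_2$ project to the same node of $H$. They have the same label, so $w_1=w_2$. \qed
\end{description}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:quantum}}

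The layer of Lemma~\ref{lem:layer} has $O(d^{2k+727})$ nodes. For every large $n$, we can apply Lemma~\ref{lem:reduction} to it with $d=\Theta(n^{1/(2k+727)})$. The ratio of the capacity to $|X|$ is
\[
\Omega(|X|)=\Omega\Big(n^{\frac{k+364}{2k+727}}\Big)=\Omega\Big(n^{\frac12+\frac1{4k+1454}}\Big).
\]
Dividing by $\log n$ gives Theorem~\ref{thm:main}. The quantum part of Lemma~\ref{lem:reduction}, applied to this layer and to the layer of Section~\ref{sec:ten}, gives Corollary~\ref{cor:quantum}. \qed

\section{The Limit of Two-Party Reductions}\label{sec:limit}

A \emph{partition-based reduction} divides the nodes between Alice and Bob, gives each player the edges incident to that player's nodes, and divides a communication lower bound by $c\log n$, where $c$ is the number of cut edges. The following simple bound is in the style of the protocols in~\cite{EFFKO}. We include it to put Theorem~\ref{thm:main} in context.

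\begin{observation}\label{obs:limit}
For every $k\ge2$, no partition-based reduction proves a lower bound of more than $O(n^{1/2+1/(2k)})$ rounds for $\Detect(C_{2k})$.
\end{observation}
\begin{proof}
If Alice's edges contain a $2k$-cycle, she says so. Otherwise, the players have two options.

First, Alice can send all her edges. There are $O(n^{1+1/k})$ of them, so this takes $O(n^{1+1/k}\log n)$ bits.

Second, they can use color coding~\cite{AYZ} with a public random coloring of the nodes by $\Z_{2k}$. For each ordered pair of her nodes incident to the cut, Alice reports whether her side has a path of length less than $2k$ between them along which the color increases by one at each step. Bob can then find out whether some $2k$-cycle through one of his nodes has its colors in cyclic order. A constant number of repetitions suffices, for a total of $O(c^2)$ bits.

Any reduction thus yields at most $O(\min\{c,\ n^{1+1/k}/c\})=O(n^{1/2+1/(2k)})$ rounds.
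\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

We showed that $\Detect(C_{2k})$ needs polynomially more than $\sqrt n$ rounds for $k=5$ and for every $k\ge7$. For these $k$, the largest exponent provable by a partition-based reduction is $1/2+\Theta(1/k)$. Three questions stand out.

\paragraph{The remaining lengths} The case of $C_6$ is blocked by the known barriers. Our construction does not cover $C_8$ and $C_{12}$, because their trees are so shallow that further kinds of cycles through the branch nodes become short enough to matter.

\begin{question}
Do $\Detect(C_8)$ and $\Detect(C_{12})$ require $n^{1/2+\Omega(1)}$ rounds?
\end{question}

\paragraph{The leading constant} The gains $1/(4k+O(1))$ in Theorem~\ref{thm:main} and $1/(2k)$ in Observation~\ref{obs:limit} differ asymptotically by a factor of two. The same factor separates the exponents of the random construction and of the Bondy--Simonovits bound for $C_{2k}$-free graphs.

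\begin{question}
Can algebraic constructions give admissible layers with a larger asymptotic gain?
\end{question}

\paragraph{Upper bounds} A substantially stronger lower bound would need a different method, and it may be the algorithms that are far from optimal.

\begin{question}
Can $\Detect(C_{2k})$ be solved in $n^{1/2+O(1/k)}$ rounds?
\end{question}

\end{document}
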